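\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\textsf{Convergence of the minimum bipartite matching functional\\
by doubling and tripling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_N$ be the length of a shortest matching between two independent samples
of $N$ uniform points in $[0,1]^d$, $d\ge 3$. We give a short proof of the known
theorem that $L_N/N^{1-1/d}$ tends almost surely to a positive constant. The
proof works with fixed sample sizes and uses only two subdivisions of the cube,
into $2^d$ and into $3^d$ parts.
\end{abstract}

\section{Introduction and statement of the result.}

\noindent For two families $X=(X_1,\ldots,X_N)$ and $Y=(Y_1,\ldots,Y_N)$ of
points of $\R^d$, the minimum bipartite matching functional is
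$$ L_{MBM}(X,Y)=\min_\sigma \sum_{i=1}^N |X_i-Y_{\sigma(i)}|, $$
where $\sigma$ runs over the permutations of $\{1,\ldots,N\}$ and $|\cdot|$ is
the Euclidean norm.

For uniform random points in the unit cube, the theorem of Beardwood, Halton and
Hammersley on the travelling salesman problem \cite{BHH} suggests that this
length should be asymptotic to a constant times $N^{1-1/d}$. In low dimension
that is false: the order is $\sqrt N$ for $d=1$, and $\sqrt{N\log N}$ for $d=2$
\cite{AKT}. For $d\ge3$ it was proved by Dobri\'c and Yukich \cite{DY}, using
Kantorovich--Rubinstein duality, and independently by Boutet de Monvel and
Martin \cite{BM}, using a direct construction. Barthe and Bordenave \cite{BB}
adapted the second proof to a large class of functionals. Dereich, Scheutzow and
Schottstedt \cite{DSS} treated the transport of one sample to the uniform
measure, and Goldman and Trevisan \cite{GT} obtained convergence of the rescaled
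mean for all costs $|x-y|^p$, $p\ge1$.

The arguments of \cite{BM,BB,DSS,GT} compare the cube with $m^d$ small cubes,
and their main task is to control the error \emph{uniformly in $m$}. This is
done through a hierarchy of intermediate partitions, which must be adjusted
when $m$ is not a power of $2$. In \cite{BM,BB,GT} one also extends the
functional to samples of unequal sizes, passes to Poisson processes, and returns
to fixed $N$ at the end.

The point of this note is that no uniformity in $m$ is needed. A crude estimate,
in which all leftover points are paired arbitrarily, is good enough for $m=2$
and $m=3$. These two values already force convergence, because no power of $2$
greater than $1$ is a power of $3$. The hierarchy is thus replaced by the
pigeonhole principle. We also need no Poisson process, no unbalanced matching
functional, no duality, and no a priori bound of order $N^{1-1/d}$. The result
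is Theorem 1.1 of \cite{BM} in full.

\begin{theorem}\label{th1}
Let $d\ge3$, let $X_1,Y_1,X_2,Y_2,\ldots$ be independent uniform points of
$[0,1]^d$, and put $L_N=L_{MBM}(X_1,\ldots,X_N;Y_1,\ldots,Y_N)$. Then there is
a constant $\beta_{MBM}(d)\in(0,\infty)$ for which, almost surely,
$$ \lim_{N\to\infty} L_N/N^{1-1/d}=\beta_{MBM}(d). $$
\end{theorem}

Several ingredients are borrowed. The reduction to mean values is standard
\cite{Tal,BM}, as is the nearest neighbour lower bound. Trimming or completing a
sample so that each cell holds a prescribed number of points is a device of
\cite[Section 3]{DSS}, where it is iterated along a tree. A one-step doubling
inequality appears in \cite[Section 4]{GT}, ahead of the case of general $m$.
Lemma \ref{lem23} combines the dilation of an interval, done in \cite{BM} with
all integers, with the classical fact that ratios of consecutive integers of the
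form $2^i3^j$ tend to $1$ (see Furstenberg \cite{Fur}). What appears to be new
for this problem is the reduction to $m=2$ and $m=3$.

\section{Proof of Theorem \ref{th1}.}

Write $a(N)=EL_N$, with $a(0)=0$. We first reduce the theorem to a statement
about $a(N)$. Azuma's inequality \cite{Az} says that martingale differences
$D_1,\ldots,D_k$ with $|D_i|\le c$ satisfy
$P(|\sum_i D_i|>s)\le 2\exp(-s^2/(2kc^2))$ for all $s>0$. Moving one point
within the cube changes the length of every matching, and hence $L_N$, by at
most $\sqrt d$. So if the $2N$ independent points are revealed one at a time,
each step changes the conditional mean of $L_N$ by at most $\sqrt d$. Therefore,
for every $\varepsilon>0$,
\begin{equation}\label{conc}
P\big(|L_N-a(N)|>\varepsilon N^{1-1/d}\big)\le
2\exp\big(-\varepsilon^2N^{1-2/d}/(4d)\big).
\end{equation}
The right side is summable in $N$. By the Borel--Cantelli lemma, it remains to
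show that $a(N)/N^{1-1/d}$ has a finite positive limit. We use two lemmas.

\begin{lemma}\label{lemcut}
For all integers $m,N\ge1$,
$$ a(N)\le m^{d-1}\,a\big(\lfloor N/m^d\rfloor\big)+2\sqrt{d\,m^dN}. $$
\end{lemma}

\begin{proof}
Put $q=m^d$ and $n=\lfloor N/q\rfloor$, and cut the cube into $q$ cubic cells of
side $1/m$. In each cell select the first $n$ of the points $X_1,\ldots,X_N$
that fall there. If there are fewer than $n$, make up the number with auxiliary
points, independent and uniform in the cell. Do the same for $Y_1,\ldots,Y_N$,
and let $F$ be the total number of auxiliary points.

Conditionally on which cell contains each original point, every cell now carries
two independent uniform samples of size $n$. Match them optimally. By scaling,
the $qn$ edges so obtained have mean total length $q\,a(n)/m$. Delete the edges
having an auxiliary endpoint, of which there are at most $F$. The original
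points not covered by the remaining edges include equally many $X$'s and $Y$'s,
at most $N-qn+F$ of each. Pairing them arbitrarily gives
$$ a(N)\le m^{d-1}a(n)+\sqrt d\,(N-qn+EF). $$
Here $N-qn\le\min(q,N)\le\sqrt{qN}$. The number $B$ of original $X$'s (or $Y$'s)
in a given cell is binomial, with mean $N/q\ge n$ and variance at most $N/q$.
Hence
\[
EF=2q\,E(n-B)_+\le 2q\,E(EB-B)_+=q\,E|B-EB|\le\sqrt{qN}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem23}
Let $g:[1,\infty)\to[0,\infty)$ be right-continuous, with $g(2t)\le g(t)$ and
$g(3t)\le g(t)$ for all $t\ge1$. Then $g(t)\to\inf g$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $b>\inf g$. The set $G=\{t: g(t)<b\}$ is stable under multiplication by $2$
and by $3$, and by right-continuity it contains an interval $[s,\lambda s]$ with
$\lambda>1$. We must show that it contains a half-line.

Divide each power of $3$ by the power of $2$ that brings it into $[1,2)$. The
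resulting numbers are all distinct, so two of them have a ratio
$\rho\in(1,\lambda)$. Write $\rho=v/u$, where $u$ and $v$ are products of $2$'s
and $3$'s. Choose an integer $k$ with $\rho^k\ge2$, and put $T=u^ks$. Then
$$ [\rho^jT,\rho^{j+1}T]=u^{k-j}v^j\,[s,\rho s]\subset G
\qquad (j=0,\ldots,k-1). $$
These intervals cover $[T,2T]$, and repeated doubling gives
$[T,\infty)\subset G$.
\end{proof}

We apply this to the nonnegative, right-continuous function
$$ g(t)=\frac{a(\lfloor t^d\rfloor)}{t^{d-1}}+24\sqrt d\;t^{1-d/2},
\qquad t\ge1. $$
Let $m\in\{2,3\}$ and take $N=\lfloor (mt)^d\rfloor$ in Lemma \ref{lemcut}. Then
$\lfloor N/m^d\rfloor=\lfloor t^d\rfloor$, and the error term is at most
$2\sqrt d\,m^dt^{d/2}$. Division by $(mt)^{d-1}$ yields
$$ g(mt)-g(t)\le\sqrt d\;t^{1-d/2}\,\big(2m+24\,m^{1-d/2}-24\big)\le0, $$
because $2m\le6$ and, for $d\ge3$, $m^{1-d/2}\le2^{-1/2}<3/4$. By Lemma
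\ref{lem23}, $g(t)$ tends to the finite number $\beta_{MBM}(d):=\inf g$. The
second term of $g$ tends to $0$, so taking $t=N^{1/d}$ we obtain
$$ \lim_{N\to\infty} a(N)/N^{1-1/d}=\beta_{MBM}(d). $$

To see that the limit is positive, let $r=N^{-1/d}/4$. The probability that one
of $Y_1,\ldots,Y_N$ lies within distance $r$ of a given $X_i$ is at most
$N(2r)^d\le1/2$. Otherwise the edge at $X_i$ is longer than $r$ in every
matching. Thus $a(N)\ge Nr/2=N^{1-1/d}/8$, and $\beta_{MBM}(d)\ge1/8$. This
completes the proof of Theorem \ref{th1}. \qed

\section{Concluding remarks.}

\noindent 1) Since the limit is the infimum of $g$, the proof also gives
$$ EL_N\ge\beta_{MBM}(d)\,N^{1-1/d}-24\sqrt{dN}\qquad\text{for every }N\ge1. $$
A bound of this order is implicit in \cite{BM}.

\medskip
\noindent 2) The same proof handles the costs $|x-y|^p$ with $0<p<d/2$, and so
recovers the limit theorem of \cite{BB} for these costs on the cube. The right
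side of Lemma \ref{lemcut} becomes
$m^{d-p}a(\lfloor N/m^d\rfloor)+2d^{p/2}\sqrt{m^dN}$, and one takes
$$ g(t)=\frac{a(\lfloor t^d\rfloor)}{t^{d-p}}
+\frac{2\cdot3^p\,d^{p/2}}{1-2^{p-d/2}}\;t^{p-d/2}. $$
The normalization is $N^{1-p/d}$, the bound in (\ref{conc}) becomes
$2\exp(-\varepsilon^2N^{1-2p/d}/(4d^p))$, and $a(N)\ge Nr^p/2$.

\medskip
\noindent 3) Doubling alone shows that $g$ is bounded, and hence that
$EL_N=O(N^{1-1/d})$. It cannot exclude oscillations like those of
$2+\sin(2\pi\log_2t)$. Excluding them is the only role of the subdivision into
$3^d$ cells.

\end{document}
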